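# Arbitrary-pattern addressing and spin-dependent motion of atoms below the diffraction limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that diffraction-limited light shifts and uniform rf pulses can apply an independently chosen spin rotation to every atom of an arbitrarily large lattice, exactly, even when the lattice is $M$ times finer than the optical resolution. For a chain the optimal light pulse area is of order $M$, within a constant factor of the area needed just to distinguish two neighbors. For a square lattice an area of order $M^2$ suffices, and this is optimal up to a factor $\ln^2 M$. The same sequences give spin-dependent transport in any chosen subset of a lattice of double wells.

---

Atoms must be close together to tunnel and interact, but far apart to be resolved by light. Lee *et al.* eased this conflict by combining a spin-dependent light shift with a uniform rf field [1]. They flipped spins on alternate sites, half a wavelength apart, and sorted atoms by spin into adjacent wells, with the same operation in every unit cell. Focused beams have since reached single sites [2,3], and arbitrary parallel gates are available when the sites are resolved [4]. Below the resolution limit, dark states [5] and long coherent pulse sequences [6,7] single out narrow regions. Interfering beams can also cancel crosstalk, but their amplitude grows exponentially with the squared ratio of waist to spacing [8]. Closest to the present work are schemes that give several atoms different gates at once by encoding position in a resonance frequency [9] or a Rabi frequency [10]. Each independently controlled atom then needs its own value of one spatial profile, so at fixed peak field the worst-case time grows with the number of atoms.

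Here we show that the two ingredients of Ref. [1] suffice to control all spins independently, at any spacing and at a cost that does not depend on the number of atoms. We also determine that cost. With $M^D$ sites per resolution cell in $D$ dimensions, selecting the sites of a cell one after another takes a pulse area at least of order $M^{D+1}$. We reach $M^D$, with no gate error or crosstalk in the ideal model, and prove that this is optimal for $D=1$ and nearly optimal for $D=2$. To our knowledge neither this upper bound nor the two-dimensional lower bound was known. The construction borrows polynomial pulse design from magnetic resonance [11] and quantum signal processing [12,13], and phase-gradient echoes from the TRASE imaging method [14].

We consider spin-1/2 atoms fixed at the sites $\mathbf x\in d\mathbb Z^D$, with $D=1$ or $2$. A finite array is a special case. Call a bounded function on $\mathbb R^D$ *$K$-limited* if its Fourier transform is supported in $|\mathbf q|\le K$. The resolution length $\pi/K$ spans $M=\pi/(Kd)$ lattice spacings. Write $X(\phi)=e^{-i\phi\sigma_x/2}$, and similarly $Y(\phi)$ and $Z(\phi)$. A *sequence* is a finite product of uniform rotations, made by rf with the light off, and light pulses $Z(\phi_k(\mathbf x))$, where each $\phi_k$ is real and $K$-limited. Its *area* is

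$$A=\sum_k\|\phi_k\|,\qquad \|\phi\|=\sup_{\mathbf x}|\phi(\mathbf x)|. \tag{1}$$

At peak differential shift $\hbar\Delta$ the light is on for a time $A/\Delta$. At fixed detuning, $A$ also bounds the photon scattering per atom, up to a constant.

Every shift produced by propagating light of wavelength $\lambda$ is $K$-limited with $K=4\pi/\lambda$. Conversely, an ideal projector of numerical aperture NA makes any $K$-limited field amplitude with $K=2\pi\,\mathrm{NA}/\lambda$. For real $f$ with $\|f\|\le1$, the amplitudes $(1\pm f)/2$ have intensities that differ by $f$. Placing the second between two rf $\pi$ pulses therefore gives any signed shift, at no more than twice the area. Spin-independent shifts contribute only an overall phase while the atoms are fixed.

A *pattern* assigns a gate $G_{\mathbf x}\in\mathrm{SU}(2)$ to every site. Let $A_D(M)$ be the infimum of the numbers $A$ such that every pattern is produced exactly by some sequence of area at most $A$. Our main result is that, for $M\ge2$ and absolute constants $c,C>0$,

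$$M\le A_1(M)\le CM,\qquad \frac{cM^2}{\ln^2M}\le A_2(M)\le CM^2. \tag{2}$$

The sequences that give these upper bounds contain a number of pulses polynomial in $M$. When the time spent on rf pulses matters, a variant needs only $O(M^{D+\delta})$ pulses of bounded area, for any fixed $0<\delta\le1$. With rf Rabi frequency $\Omega$, its total duration is at most

$$C_\delta\,M^{D+\delta}\left(\Delta^{-1}+\Omega^{-1}\right). \tag{3}$$

Throughout, errors are measured in operator norm, uniformly over the sites. Implied constants do not depend on $M$ or on the pattern.

We first solve the problem for periodic patterns, then run different periodic solutions side by side, and finally remove the remaining error. It is convenient to work with *drives*, meaning evolutions

$$i\,\partial_tU=\tfrac12\left(\mathrm{Re}\,h\;\sigma_x+\mathrm{Im}\,h\;\sigma_y\right)U,\qquad |h(\mathbf x,t)|\le1, \tag{4}$$

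with $h$ complex and $K$-limited at each time. Uniform rotations are drives of bounded duration. Reversing a drive in time and sign inverts it. Over a step of length $t_0$ the evolution differs from $X(\int\mathrm{Re}\,h\,dt)\,Y(\int\mathrm{Im}\,h\,dt)$ by $O(t_0^2)$, and each of these two factors is a light pulse between uniform rotations. A drive of duration $\tau$ is therefore approximated within $\epsilon$ by a sequence of area at most $2\tau$ with $O(\tau^2/\epsilon)$ pulses.

Applying $h=-1$ and then $h=e^{i\mathbf k\cdot\mathbf x/2}$, each for a time $\pi$, gives

$$\left[\cos\tfrac{\mathbf k\cdot\mathbf x}{2}\,\sigma_x+\sin\tfrac{\mathbf k\cdot\mathbf x}{2}\,\sigma_y\right]\sigma_x=Z(\mathbf k\cdot\mathbf x). \tag{5}$$

We call this echo [14] a *twist*. Let $P$ be the least multiple of 4 with $P\ge\max(6M,P_0)$, where $P_0$ is a sufficiently large constant. Set $\kappa=2\pi/(Pd)$, so that $\kappa\le K/3$, and set $N=BP$ for an integer $1\le B\le P$. For Eq. (2) we will take $B=P$.

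We begin with patterns $Z(g_j)$ that depend on one coordinate $x=jd$ and have period $N$ in $j$. We claim that *every such pattern is produced exactly by a drive of duration at most $42P$, with wavenumbers in $[-\kappa,\kappa]$.*

Put $\theta=2\pi x/(Nd)=\kappa x/B$, $\theta_j=2\pi j/N$ and $z=e^{-i\theta}$. The Fejér kernel $F(\theta)=[\sin(N\theta/2)/(N\sin(\theta/2))]^2$ is a nonnegative trigonometric polynomial of degree $N-1$. It satisfies $F(\theta_j-\theta_k)=\delta_{jk}$ for $0\le j,k<N$, and $\sum_{j=0}^{N-1}F(\theta-\theta_j)=1$. Hence

$$b(z)=z^N\,\frac{1+z^N}{2}\sum_{j=0}^{N-1}e^{-ig_j/2}F(\theta-\theta_j) \tag{6}$$

is a polynomial of degree less than $3N$. It equals $e^{-ig_j/2}$ at $\theta_j$ and obeys $|b|\le|\cos(N\theta/2)|$ on the unit circle.

By the Fejér–Riesz theorem there is a polynomial $a(z)$ of degree less than $3N$ such that $|a|^2+|b|^2=1$ on the circle, $a(0)>0$, and $a$ has no zeros in $|z|<1$. Since $|a|\ge|\sin(N\theta/2)|$ on the circle, Jensen's formula gives

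$$\ln a(0)=\int_0^{2\pi}\ln|a|\,\frac{d\theta}{2\pi}\ge-\ln2. \tag{7}$$

This bound is the purpose of the factor $(1+z^N)/2$ in Eq. (6). Define

$$W=\begin{pmatrix}\bar a&b\\-\bar b&a\end{pmatrix},\qquad Q_n=\begin{pmatrix}\cos\beta_n&e^{i\gamma_n}\sin\beta_n\\-e^{-i\gamma_n}\sin\beta_n&\cos\beta_n\end{pmatrix}.$$

At every site $|b|=1$ and $a=0$, so $W(\theta_j)Y(\pi)=Z(g_j)$. It remains to produce $W$.

We use the standard factorization [11,13]

$$W=\prod_{n=0}^{3N-1}Z(n\theta)\,Q_n\,Z(-n\theta),\qquad \prod_n\cos\beta_n=a(0), \tag{8}$$

where $0\le\beta_n<\pi/2$ and $n$ increases from left to right. To verify it, suppose that $a$ and $b$ have degree at most $p\ge1$, and choose $e^{i\gamma_0}\tan\beta_0=b(0)/a(0)$. The upper right entry of $Q_0^{-1}W$ vanishes at $z=0$, so it has the form $zb'(z)$. The lower right entry is

$$a'(z)=\frac{\cos\beta_0}{a(0)}\left[\overline{b(0)}\,b(z)+a(0)\,a(z)\right].$$

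Its $z^p$ coefficient is proportional to that of $|a|^2+|b|^2$, which is zero. Also $a'(0)=a(0)/\cos\beta_0>0$. Thus $W=Q_0Z(\theta)W'Z(-\theta)$, where $W'$ is built from polynomials $a',b'$ of degree at most $p-1$. At degree zero $W$ is itself of the form $Q_n$, and Eq. (8) follows by induction.

Since $\ln\cos\beta\le-\beta^2/2$, Eqs. (7) and (8) give $\sum_n\beta_n^2\le\ln4$. By the Cauchy–Schwarz inequality, the total rotation angle of the $Q_n$ is

$$2\sum_n\beta_n\le2\sqrt{3N\ln4}<4.1\sqrt N. \tag{9}$$

Making a twist between every two successive $Q_n$ would still cost a time of order $N$. Instead we make one twist for every $B$ factors, and carry the intermediate phases in the field itself. Using $B\theta=\kappa x$, regroup Eq. (8) as

$$\begin{aligned}W&=E_0\,Z(\kappa x)\,E_1\,Z(\kappa x)\cdots E_{3P-1}\,Z(-\kappa x)^{3P-1},\\ E_m&=\prod_{l=0}^{B-1}Z(l\theta)\,Q_{mB+l}\,Z(-l\theta).\end{aligned} \tag{10}$$

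Conjugation by $Z(l\theta)$ multiplies $h$ by $e^{il\theta}$. Each factor of $E_m$ is therefore a plane-wave drive of wavenumber $l\kappa/B<\kappa$ and duration $2\beta_{mB+l}$. There are $2(3P-1)$ twists, each of duration $2\pi$. Including $Y(\pi)$, the total duration is less than $12\pi P+4.1\sqrt N\le42P$, as claimed. For $B=P$, a drive of duration $O(P)$ thus sets $P^2$ independent phases.

To treat an arbitrary pattern $Z(g_{\mathbf x})$, we use the fact that one period spans many resolution lengths, which leaves room to pass smoothly from one periodic drive to another. We give the formulas for $D=2$. For a chain, omit everything that refers to $x_2$.

Fix a nonnegative Schwartz function $\rho$ with unit integral and spectrum in $[-1,1]$, and define

$$\chi(x)=\int_{-Nd/2}^{Nd/2}\kappa\,\rho\big(\kappa(x-y)\big)\,dy,\qquad s(x)=\left[\frac{\sin(\kappa x/2)}{\kappa x/2}\right]^2.$$

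Both functions are nonnegative and have spectrum in $[-\kappa,\kappa]$. The translates of $\chi$ by multiples of $Nd$ sum to one, as do the translates of $s$ by multiples of $Pd$. Moreover $s(lPd)=\delta_{l0}$. For $|x|\le Nd/4$,

$$1-\chi(x)\le\eta\equiv\int_{|u|\ge\pi B/2}\rho(u)\,du,$$

and $\eta$ decreases faster than any power of $B$.

Let $\Lambda_1$ be the set of sites with $-Nd/4\le x_1-kNd<Nd/4$ for some integer $k$. Let $\Lambda_2$ be the set of sites with $x_2=lPd$ for some integer $l$. Their intersection consists of row segments labeled by $(k,l)$. For each segment, choose an $N$-periodic pattern that agrees there with $Z(g_{\mathbf x}/2^D)$. Let $h_{kl}(x_1,t)$ be its drive, padded with zeros to duration $42P$. We apply all these drives at once:

$$h(\mathbf x,t)=\sum_{k,l}\chi(x_1-kNd)\,s(x_2-lPd)\,h_{kl}(x_1,t). \tag{11}$$

This is a convex combination, so $|h|\le1$. Its wavevectors satisfy $|\mathbf q|\le\sqrt5\,\kappa<K$. Each segment follows its own schedule of twists, so Eq. (9) limits the duration even when the large angles $\beta_n$ occur at different $n$ in different segments. On segment $(k,l)$ we have $|h-h_{kl}|\le2\eta$. The resulting evolution $V$ therefore equals $Z(g_{\mathbf x}/2^D)$ on $\Lambda_1\cap\Lambda_2$, up to an error $42P\eta$.

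On the other sites $V$ is uncontrolled, and we cancel it by an echo. For $i=1,2$, let $S_i$ equal $X(\pi)$ on $\Lambda_i$ and the identity elsewhere. Up to conjugation by a uniform rotation, $S_i$ is an $N$-periodic phase pattern in one coordinate. It is thus produced exactly by a drive of duration $O(P)$. Form

$$V_1=V\,S_1^{-1}V^{-1}S_1,\qquad V_2=V_1\,S_2^{-1}V_1^{-1}S_2. \tag{12}$$

Then $V_1$ is exactly the identity outside $\Lambda_1$, and $V_2$ is exactly the identity outside $\Lambda_1\cap\Lambda_2$. On the segments, $X(-\pi)Z(-g)X(\pi)=Z(g)$, so each step doubles the angle and at most doubles the error. Hence $V_D=Z(g_{\mathbf x})+O(P\eta)$ there.

The lattice is the disjoint union of $2P^{D-1}$ translates of this set of segments, which we treat in turn. Any gate has an Euler decomposition $Z(g)X(g')Z(g'')$, so three phase patterns and two uniform rotations give a general pattern. The complete drive has duration $O(P^D)$ and error $O(P^D\eta)$. We take $B=P$ and convert the drive to pulses as described below Eq. (4). The result is a sequence $\widetilde G$ of area $O(P^D)$ that differs from the target $G$ by $O(P^{-5})$.

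To remove this error with finitely many pulses, we show that *every pattern within $c_1P^{-2D}$ of the identity is produced exactly by a sequence of area $O(P^D)$*, where $c_1>0$ is a constant. The linear part of this step is the small-angle $k$-space method of magnetic resonance, with many transmitters [15,16].

Write $s(\mathbf x)=\prod_is(x_i)$. For a bounded real function $v$ on the sites and $\mathbf n\in\{0,\dots,P-1\}^D$, define

$$v_{\mathbf n}(\mathbf x)=P^{-D}\sum_{\mathbf y\in d\mathbb Z^D}v(\mathbf y)\,s(\mathbf x-\mathbf y)\,e^{-i\kappa\mathbf n\cdot\mathbf y}. \tag{13}$$

These functions are $K$-limited, and $\|v_{\mathbf n}\|\le\|v\|$ because $\sum_{\mathbf y}s(\mathbf x-\mathbf y)=P^D$. At every site,

$$\sum_{\mathbf n}e^{i\kappa\mathbf n\cdot\mathbf x}\,v_{\mathbf n}(\mathbf x)=v(\mathbf x). \tag{14}$$

Indeed, the sum over $\mathbf n$ restricts $\mathbf x-\mathbf y$ to $Pd\,\mathbb Z^D$, where $s$ vanishes except at the origin.

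Order the $\mathbf n$ along a path of unit steps that starts at zero. Replace the twist for each step by a fixed pulse sequence of bounded area and error $\epsilon$. Let $T_{\mathbf n}$ be the product of these sequences along the path, from left to right, so that $T_{\mathbf n}=Z(\kappa\mathbf n\cdot\mathbf x)+O(P^D\epsilon)$. Consider

$$\prod_{\mathbf n}T_{\mathbf n}\,X(\mathrm{Re}\,v_{\mathbf n})\,Y(\mathrm{Im}\,v_{\mathbf n})\,T_{\mathbf n}^{-1}. \tag{15}$$

Adjacent factors $T^{-1}$ and $T$ combine into a single approximate twist, and the last $T^{-1}$ retraces the path. The area is thus $O(P^D)$ for $\|v\|\le1$. The product is exactly the identity for $v=0$. For $\epsilon=0$ its first-order term is $-iv\sigma_x/2$, by Eq. (14).

For a bounded vector function $\mathbf v$ on the sites, let $\Phi(\mathbf v)$ be the product of three sequences (15), one for each component. Two of them are conjugated by uniform rotations that take $\sigma_x$ to $\sigma_y$ and to $\sigma_z$. Then $\Phi$ is a product of $m=6P^D$ unitaries $e^{\mathcal L_k(\mathbf v)}$. Each $\mathcal L_k$ is linear, with $\|\mathcal L_k(\mathbf v)\|\le\|\mathbf v\|$, and

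$$\sum_k\mathcal L_k(\mathbf v)=-\tfrac i2\,\mathbf v\cdot\boldsymbol\sigma+O(m^2\epsilon\|\mathbf v\|).$$

By the product rule, the derivative of $\Phi$ at $\mathbf v$ in a direction $\mathbf u$ is a sum of $m$ terms. The $k$th differs from $\mathcal L_k(\mathbf u)$ by $O(m\|\mathbf v\|\|\mathbf u\|)$. Write $\Phi=w_0-\tfrac i2\mathbf w(\mathbf v)\cdot\boldsymbol\sigma$ with real coefficients. It follows that $\mathbf w(\mathbf v)-\mathbf v$ vanishes at zero and has Lipschitz constant $O(m^2(\epsilon+r))$ on the ball $\|\mathbf v\|\le r$.

Choose $\epsilon=r=c_0P^{-2D}$, with $c_0$ so small that this Lipschitz constant is at most $1/2$ and $mr<1$. For any $\mathbf w_*$ with $\|\mathbf w_*\|\le r/2$, the map

$$\mathbf v\mapsto\mathbf w_*+\mathbf v-\mathbf w(\mathbf v)$$

is a contraction of the ball into itself. Its fixed point satisfies $\mathbf w(\mathbf v)=\mathbf w_*$. Since $\|\Phi-1\|\le mr<1$, we have $w_0>0$, and an SU(2) matrix with $w_0>0$ is determined by $\mathbf w$. This proves the claim.

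For $P_0$ large enough, the residual $G\widetilde G^{-1}=1+O(P^{-5})$ is within $c_1P^{-2D}$ of the identity. Correcting it proves both upper bounds in Eq. (2).

To obtain Eq. (3), take $B=\lceil P^{\delta/2}\rceil$ and let $P_0$ depend on $\delta$. Run each factor of $E_m$ for a time $\pi$, at the reduced amplitude $2\beta_n/\pi$. All segments in Eq. (11) now switch together, and no padding is needed. The complete drive consists of $O(P^DB)$ time-independent pieces of bounded duration. Its error is $O(P^DB\eta)$, which is still $O(P^{-5})$.

For any fixed order $p$, Suzuki's product formulas [17] approximate one such piece with error $O(B^{-p})$, using $O(B)$ alternating $X$ and $Y$ factors of bounded total area. For $p$ large enough in terms of $\delta$, the total error is $O(P^{-5})$. The same formulas supply the twists in Eq. (15) with error at most $\epsilon$. The number of pulses is $O(P^DB^2)=O(M^{D+\delta})$, which gives Eq. (3).

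A projected resonant or Raman field of peak Rabi frequency $\Omega$ realizes Eq. (4) directly. In that case no conversion to pulses is needed, and every pattern is produced exactly in a total time $O(M^D/\Omega)$.

For the lower bounds we use Bernstein's inequalities [18]. A $K$-limited function obeys $|\nabla\phi|\le K\|\phi\|$, and it extends to an entire function with $|\phi(\mathbf x+i\mathbf y)|\le\|\phi\|e^{K|\mathbf y|}$.

Measure the distance between two gates $U$ and $U'$ by the rotation angle of $U^{-1}U'$. This distance obeys the triangle inequality, and uniform rotations do not change it. A light pulse increases the distance between the gates on neighboring sites by at most $Kd\|\phi\|$. A spin flip is at distance $\pi$ from the identity. Flipping one atom and sparing its neighbor therefore requires $A\ge\pi/(Kd)=M$. This proves the first lower bound in Eq. (2), and also the cost $M^{D+1}$ quoted above for site-by-site selection.

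In two dimensions we count the distinguishable operations, as in the entropy estimates of Kolmogorov and Tikhomirov for analytic functions [19]. Put $\boldsymbol\xi=K\mathbf x/\pi$. The square $|\xi_1|,|\xi_2|\le1/2$ contains at least $\lfloor M\rfloor^2$ sites. Suppose that each subset of these sites can be flipped by a sequence of area at most $A$. We may assume $A\le M^2$. We require only a flip probability of at least $3/4$ on the subset and at most $1/4$ on the rest of the square.

Set $\ell=3\ln M$. Splitting pulses if necessary, cut each sequence into $J=\lceil A/\ell\rceil\le M^2$ parts of area at most $\ell$. The matrix of each part is an entire function of $\boldsymbol\xi$. For complex $|\xi_1|,|\xi_2|\le1$ its norm is at most $e^{C_1\ell}$, where $C_1=\tfrac12e^{\sqrt2\pi}$. By Cauchy's estimate, its Taylor coefficients obey the same bound.

Discard all terms in which either exponent is at least $C_2\ell$. On the square this changes the matrix by at most $8e^{C_1\ell}2^{-C_2\ell}$, which is below $e^{-\ell}/2$ for a suitable constant $C_2$. Round the remaining $O(\ell^2)$ coefficients to $O(\ell)$ bits each, with a further total error below $e^{-\ell}/2$. The whole sequence is then described by a record of $O(J\ell^3)$ bits.

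Two sequences with the same record differ on the square by at most $2Je^{-\ell}\le2/M$. Sequences for different subsets have flip amplitudes that differ by at least $(\sqrt3-1)/2>1/3$ at some site. For $M>6$ they must have different records, so

$$\lfloor M\rfloor^2\le C_3J\ell^3\le C_3\left(A\ell^2+\ell^3\right). \tag{16}$$

This gives $A\ge cM^2/\ln^2M$ for large $M$, and $A\ge M$ covers the remaining values. The proof of Eq. (2) is complete. Both lower bounds also apply, within a factor of two, to the duration of resonant drives, since a drive of duration $\tau$ is a limit of sequences of area at most $2\tau$.

Complete addressing also makes spin-dependent motion programmable. In Ref. [1], and in exact sequences recently given for globally controlled lattices [20], every double well receives the same operation. Let the sites be paired into isolated double wells with one atom each. We use the two-mode description, with orbital Pauli operators $\mu_x$ and $\mu_z=|L\rangle\langle L|-|R\rangle\langle R|$. Lowering all barriers together gives a spin-independent tunneling pulse $e^{i\gamma\mu_x}$. Tunneling is off during addressing.

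In any chosen set of double wells, apply $Z(\pi/4)$ on $L$ and $Z(-\pi/4)$ on $R$. Apply the identity elsewhere. Up to an overall phase, the operation in a chosen double well is $U=e^{i\alpha\mu_z}e^{-i\pi\mu_z\sigma_z/8}$. The phase $\alpha$ comes from the spin-independent light shift and may vary from well to well. It cancels if the sequence is repeated between two uniform swaps of both position and spin:

$$U\,(\mu_x\sigma_x)\,U\,(\mu_x\sigma_x)=e^{-i\pi\mu_z\sigma_z/4}.$$

A final tunneling pulse $e^{i\pi\mu_x/4}$ then gives, up to an overall phase,

$$\frac{|L\rangle+|R\rangle}{\sqrt2}\otimes\big(u_\uparrow|{\uparrow}\rangle+u_\downarrow|{\downarrow}\rangle\big)\;\longmapsto\;u_\uparrow|R,\uparrow\rangle+u_\downarrow|L,\downarrow\rangle. \tag{17}$$

In every other double well the same initial state acquires only a phase. The spin-dependent beam splitter of Ref. [1] can thus be applied exactly to an arbitrary subset of unresolved double wells, with area $O(M^D)$.

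These results are theoretical. They assume point-like atoms, calibrated fields over an unlimited field of view, and no decoherence. The constants are large and have not been optimized, so we claim no practical advantage at $M\approx1$. Robustness to calibration errors and to motion within a site remains to be studied, and the factor $\ln^2M$ in two dimensions remains open. Within the model, diffraction excludes no pattern of single-spin gates at any spacing, and an entire chain can be programmed at the same order of cost as one pair of neighbors.

---

[1] P. J. Lee, M. Anderlini, B. L. Brown, J. Sebby-Strabley, W. D. Phillips, and J. V. Porto, Phys. Rev. Lett. **99**, 020402 (2007); arXiv:quant-ph/0702039.

[2] C. Weitenberg *et al.*, Nature **471**, 319 (2011).

[3] T. Xia *et al.*, Phys. Rev. Lett. **114**, 100503 (2015).

[4] W. Gong and S. Choi, arXiv:2312.08426.

[5] A. V. Gorshkov, L. Jiang, M. Greiner, P. Zoller, and M. D. Lukin, Phys. Rev. Lett. **100**, 093005 (2008).

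[6] Z. Liao, M. Al-Amri, and M. S. Zubairy, Phys. Rev. Lett. **105**, 183601 (2010); J. Rui *et al.*, arXiv:1501.06707.

[7] G. H. Low, T. J. Yoder, and I. L. Chuang, Phys. Rev. Lett. **114**, 100801 (2015).

[8] C. Shen, Z.-X. Gong, and L.-M. Duan, Phys. Rev. A **88**, 052325 (2013); arXiv:1305.2798.

[9] J. H. Lee, E. Montano, I. H. Deutsch, and P. S. Jessen, Nat. Commun. **4**, 2027 (2013); arXiv:1306.0603.

[10] G. Wang, W. Xu, C. Li, V. Vuletić, and P. Cappellaro, arXiv:2310.19741.

[11] J. Pauly, P. Le Roux, D. Nishimura, and A. Macovski, IEEE Trans. Med. Imaging **10**, 53 (1991).

[12] G. H. Low, T. J. Yoder, and I. L. Chuang, Phys. Rev. X **6**, 041067 (2016).

[13] M. Alexis, G. Mnatsakanyan, and C. Thiele, arXiv:2310.12683.

[14] J. C. Sharp and S. B. King, Magn. Reson. Med. **63**, 151 (2010).

[15] J. Pauly, D. Nishimura, and A. Macovski, J. Magn. Reson. **81**, 43 (1989).

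[16] U. Katscher, P. Börnert, C. Leussler, and J. S. van den Brink, Magn. Reson. Med. **49**, 144 (2003).

[17] M. Suzuki, J. Math. Phys. **32**, 400 (1991).

[18] R. P. Boas, *Entire Functions* (Academic Press, New York, 1954).

[19] A. N. Kolmogorov and V. M. Tikhomirov, Usp. Mat. Nauk **14**, no. 2, 3 (1959).

[20] G. Calliari *et al.*, arXiv:2604.13160.
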